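\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\begin{document}
\title{A short proof that graphs with independent crossings are $5$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\'al' and Stacho proved that a plane graph is cyclically $5$-colorable if
each of its faces has size three or four and no vertex lies on two faces of
size four. This settled Albertson's conjecture on graphs with independent
crossings. We give a short self-contained proof, in which a single
discharging rule replaces their eleven.
\end{abstract}

\section{Introduction}

Four colors suffice for every graph drawn in the plane without
crossings~\cite{appel,rsst}. Six suffice if each edge may be crossed once, as
conjectured by Ringel~\cite{ringel} and proved by
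Borodin~\cite{borodin84,borodin95}. Between these two classes lie the graphs
drawn with {\em independent crossings}: each crossing involves two edges with
four distinct ends, and these quadruples of ends are pairwise disjoint.
Albertson~\cite{albertson} conjectured that such graphs are $5$-colorable.
The graph $K_5$ shows that fewer colors would not do.

Kr\'al' and Stacho~\cite{ks} proved the conjecture in the language of
{\em cyclic colorings}, which are colorings of the vertices of a plane graph
in which no color is repeated on a face. The purpose of this paper is to give
a simpler proof of their theorem.

\begin{theorem}[Kr\'al' and Stacho]
\label{thm-main}
If every face of a plane graph has size three or four and no two faces of size
four share a vertex, then the graph has a cyclic coloring with five colors.
\end{theorem}

We briefly review the related work. Albertson~\cite{albertson} verified his
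conjecture for three crossings and Harman~\cite{harman} for four. Harman used
an independent set with one vertex at each crossing, and showed that this
method fails for five crossings. The only proof of Theorem~\ref{thm-main} that
we know of is the one in~\cite{ks}. It uses eleven discharging rules, and six
lemmas, most of them with many cases, to check the final charges. Azarija,
Erman, Kr\'al', Krnc and Stacho~\cite{azarija} later showed that $\Delta^*+1$
colors suffice for a cyclic coloring whenever the maximum face size is
$\Delta^*$ and the faces of size at least four are disjoint. Their argument
treats $\Delta^*\ge5$, and they rely on~\cite{ks} for $\Delta^*=4$.

We keep the general plan of~\cite{ks} and its simpler reducible
configurations: Lemmas~\ref{lm-sep}, \ref{lm-deg} and~\ref{lm-close} below and
the first assertion of Lemma~\ref{lm-face} are essentially from there, and we
prove them again. The two most complex configurations of~\cite{ks} are not
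needed. The difficulty of the problem lies in the faces with vertex degrees
$5,6,5,6$, which have no charge to spare for the vertices of degree five
around them. Two new observations free these faces from paying anything.
First, a vertex of degree six on such a face has no neighbor that needs charge
(the second assertion of Lemma~\ref{lm-face}). Second, a vertex that needs
charge has at least three neighbors of degree six or more
(Lemma~\ref{lm-vertices}), so it can ignore its neighbors of degree five.
The proof uses nothing beyond Euler's formula and elementary properties of
plane graphs.

\section{Preliminaries}
\label{sect-prelim}

Graphs are finite and loopless, and may have parallel edges. The {\em size} of
a face is the number of vertices incident with it, and a {\em $d$-vertex} is a
vertex of degree $d$.

It is convenient to place no restriction on the faces that do not represent
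crossings. Borrowing a term from He, Li, Wang and Yang~\cite{he}, we define a
{\em marked graph} to be a plane graph in which some faces, bounded by pairwise
vertex-disjoint $4$-cycles, are {\em marked}. Two distinct vertices are
{\em cyclic neighbors} if they are adjacent or lie on the same marked face.
A coloring is {\em good} if it uses at most five colors and gives distinct
colors to cyclic neighbors. We prove the following.

\begin{theorem}
\label{thm-marked}
Every marked graph has a good coloring.
\end{theorem}

Theorem~\ref{thm-main} follows by marking all faces of size four. (If a face is
not bounded by a cycle, first draw inside it a cycle through its three or four
vertices that bounds a new face, and use that face instead.) Albertson's
conjecture also follows directly: replace each pair of crossing edges by a
$4$-cycle through their ends, drawn closely along them, and mark the face that
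contained the crossing.

For the rest of the proof, suppose that $G$ is a marked graph with no good
coloring and with as few vertices as possible. It has at least six vertices.
Of two parallel edges, at most one lies on a marked face and the other can be
deleted, so we may assume that $G$ is simple. By adding edges, we may also
assume that the vertices of each unmarked face are pairwise adjacent. There are
then at most three of them, since otherwise a new vertex inside the face would
create a plane $K_5$. As $G$ is simple and has more than two vertices, it
follows that {\em every unmarked face of $G$ is bounded by a triangle}.

A vertex is {\em free} if it lies on no marked face. A free $5$-vertex is called
{\em pentagonal}; Lemma~\ref{lm-deg} shows that this agrees with the use of the
word in~\cite{ks}. The neighbors of a vertex are always listed in their cyclic
order around it, in one of the two directions.

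\section{Reducible configurations}
\label{sect-reduce}

We begin with the usual observation about triangles.

\begin{lemma}
\label{lm-sep}
Every triangle of $G$ bounds a face, and the boundary of every marked face is
an induced cycle.
\end{lemma}

\begin{proof}
Suppose that a triangle $C$ has vertices on both of its sides. Each side
together with $C$ is a smaller marked graph, and so has a good coloring. After
a permutation of colors, the two colorings agree on $C$ and form a good
coloring of $G$. Hence one side of $C$ contains no vertex, and this side is a
face because $G$ is simple. If a marked face $abcd$ had a chord $ac$, then the
triangle $abc$ would separate a fifth vertex from $d$, or the triangle $acd$
would separate it from $b$. We have just excluded this.
\end{proof}

All the remaining reductions are instances of the next lemma, which adapts the
contraction step in the standard proof of the Five Color Theorem.

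\begin{lemma}
\label{lm-contract}
Let $S$ be a non-empty set of vertices of $G$. For each $v\in S$, let $A_v$ be a
possibly empty set of neighbors of $v$, no two of them consecutive around $v$.
Assume that the sets $A_v$ are disjoint from $S$ and from each other, and that
each of them contains
\begin{enumerate}
\item[(i)] at most one vertex of each marked face that meets $S$, and
\item[(ii)] at most one vertex in total of the marked faces that avoid $S$.
\end{enumerate}
Then the vertices outside $S$ can be colored with five colors so that cyclic
neighbors in $G$ get distinct colors and each set $A_v$ is monochromatic.
\end{lemma}

\begin{proof}
Unmark every marked face that meets $S$. Such a face has at most one pair of
opposite vertices outside $S$; if it has one, join the pair by an edge drawn in
the face. Any two cyclic neighbors outside $S$ are now adjacent or lie on a face
that is still marked. Each set $A_v$ is independent, since it spans no old edge
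by Lemma~\ref{lm-sep} and no new edge by~(i).

For each $v\in S$, delete the edges at $v$ that do not lead to $A_v$ and
contract the remaining star to a single vertex; if $A_v$ is empty, delete $v$.
The stars are disjoint, so we obtain a loopless plane graph with fewer vertices
than $G$. By~(ii), the faces that are still marked remain bounded by pairwise
disjoint $4$-cycles. This marked graph therefore has a good coloring, and we
give each vertex outside $S$ the color of its image.
\end{proof}

In each application, we color the vertices of $S$ one at a time, checking that
at most four colors appear on the cyclic neighbors of the current vertex. This
produces a good coloring of $G$, which is a contradiction.

\begin{lemma}
\label{lm-deg}
The minimum degree of $G$ is at least five, and no pentagonal vertex has a free
neighbor.
\end{lemma}

\begin{proof}
A $d$-vertex has $d$ cyclic neighbors if it is free, and $d+1$ otherwise.
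A vertex $v$ with at most four cyclic neighbors is excluded by
Lemma~\ref{lm-contract} with $S=\{v\}$ and $A_v=\emptyset$. Two cases remain:
either $v$ is a $4$-vertex on a marked face, and we let $a$ be a neighbor of $v$
on this face, or $v$ is a pentagonal vertex with a free neighbor $a$. In both
cases, $a$ lies on no marked face that avoids $v$. Choose another neighbor $b$
of $v$ that is not consecutive with $a$; in the first case, $b$ is not on the
marked face of $v$. Lemma~\ref{lm-contract} applies with $S=\{v\}$ and
$A_v=\{a,b\}$. Two of the five cyclic neighbors of $v$ get the same color, so
$v$ can be colored.
\end{proof}

The next lemma restricts the marked faces that contain a $5$-vertex.

\begin{lemma}
\label{lm-face}
Let $uvst$ be a marked face with $\deg u=5$. Then $\deg v\ge6$. Moreover, if
$\deg v=6$ and $\deg s=5$, then $v$ has no free neighbor.
\end{lemma}

\begin{figure}[ht]
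\centering
\begin{tikzpicture}[scale=1.25,
  N/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.5mm,font=\small},
  U/.style={rectangle,draw,fill=white,inner sep=0pt,minimum size=6mm,font=\small},
  V/.style={N,double}]
\fill[gray!25] (0,0) rectangle (1.2,-1.2);
\node[N] (u) at (0,0) {$u$};
\node[N] (v) at (1.2,0) {$v$};
\node[V] (s) at (1.2,-1.2) {$s$};
\node[U] (t) at (0,-1.2) {$t$};
\node[N] (y) at (-1.1,-0.3) {$y$};
\node[U] (x) at (-0.7,0.9) {$x$};
\node[V] (w1) at (0.6,1.1) {$w_1$};
\node[N] (w2) at (1.6,1.2) {$w_2$};
\node[V] (w3) at (2.4,0.5) {$w_3$};
\node[N] (w4) at (2.3,-0.6) {$w_4$};
\draw (t)--(y)--(x)--(w1)--(w2)--(w3)--(w4)--(s)--(t);
\foreach \p in {v,w1,x,y,t} \draw (u)--(\p);
\foreach \p in {w1,w2,w3,w4,s} \draw (v)--(\p);
\begin{scope}[xshift=5.5cm]
\fill[gray!25] (0,0) rectangle (1.2,-1.2);
\node[N] (vv) at (0,0) {$v$};
\node[U] (ss) at (1.2,0) {$s$};
\node[N] (rr) at (1.2,-1.2) {$r$};
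\node[V] (tt) at (0,-1.2) {$t$};
\node[N] (uu) at (0.6,1) {$u$};
\node[U] (xx) at (-0.6,1) {$x$};
\node[V] (yy) at (-1.3,0.2) {$y$};
\node[N] (zz) at (-1.1,-0.8) {$z$};
\node[N] (pp) at (0.3,1.9) {};
\node[N] (qq) at (1.6,1.4) {};
\draw (ss)--(rr)--(tt)--(zz)--(yy)--(xx)--(pp)--(qq)--(ss);
\foreach \p in {ss,uu,xx,yy,zz,tt} \draw (vv)--(\p);
\foreach \p in {ss,xx,pp,qq} \draw (uu)--(\p);
\end{scope}
\end{tikzpicture}
\caption{The case $\deg v=6$ of Lemma~\ref{lm-face} (left) and of
Lemma~\ref{lm-close} (right). The marked face is shaded. Squares form $A_u$ and
double circles form $A_v$.}
\label{fig-reduce}
\end{figure}

\begin{proof}
Suppose that one of the assertions fails. Then $\deg v\in\{5,6\}$. Let
$u,w_1,\ldots,w_k,s$ be the neighbors of $v$, where $k=\deg v-2$. If $\deg v=6$,
then $\deg u=\deg s=5$ and some $w_i$ is free. Exchanging the roles of $u$ and
$s$ reverses the list $w_1,\ldots,w_4$, so in this case we may assume that
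$w_1$ or $w_3$ is free. Let $v,w_1,x,y,t$ be the neighbors of $u$ (see
Figure~\ref{fig-reduce}), and set
$$S=\{u,v\},\qquad A_u=\{x,t\},\qquad
A_v=\begin{cases}\{w_1,s\}&\text{if }\deg v=5,\\
\{w_1,w_3,s\}&\text{if }\deg v=6.\end{cases}$$
By Lemma~\ref{lm-sep}, $w_1$ is the only common neighbor of $u$ and $v$, so
$A_u$ and $A_v$ are disjoint. The face $uvst$ is induced, so it meets $A_u$ only
in $t$ and $A_v$ only in $s$. Each of the two sets has at most one further
vertex that is not free. Hence Lemma~\ref{lm-contract} applies.

The cyclic neighbors of $v$ other than $u$ are $w_1,\ldots,w_k,s,t$. Since $A_v$
is monochromatic, they use at most four colors, and we can color $v$. The cyclic
neighbors of $u$ are $v,w_1,x,y,t,s$. Here $w_1$ has the color of $s$ and $x$ has
the color of $t$, so we can color $u$ as well.
\end{proof}

Our last configuration is a pentagonal vertex that forms a triangle with an
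edge of a marked face.

\begin{lemma}
\label{lm-close}
Let $vsrt$ be a marked face. If a pentagonal vertex $u$ is adjacent to both $v$
and $s$, then $\deg v\ge7$.
\end{lemma}

\begin{proof}
Suppose that $\deg v\le6$. The triangle $uvs$ bounds a face, so the neighbors of
$v$ are $s,u,x,y,t$ if $\deg v=5$, and $s,u,x,y,z,t$ if $\deg v=6$ (see
Figure~\ref{fig-reduce}). The vertices $s,v,x$ appear one after another around
the $5$-vertex $u$, so $s$ and $x$ are not consecutive around $u$. Set
$$S=\{u,v\},\qquad A_u=\{s,x\},\qquad
A_v=\begin{cases}\emptyset&\text{if }\deg v=5,\\
\{y,t\}&\text{if }\deg v=6.\end{cases}$$
The only marked face meeting $S$ is $vsrt$. It contains $s$ and $t$, and being
induced it contains neither $x$ nor $y$. Hence Lemma~\ref{lm-contract} applies.

The cyclic neighbors of $v$ other than $u$ use only the colors of $s,y,t,r$ if
$\deg v=5$, and only the colors of $s,z,t,r$ if $\deg v=6$. So we can color $v$.
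We can then color $u$, because two of its five cyclic neighbors, $s$ and $x$,
have the same color.
\end{proof}

\section{Discharging rule}
\label{sect-charge}

Give each free vertex $v$ the charge $\deg v-6$, and give each marked face $f$
the charge
$$\sum_{v\in V(f)}\left(\deg v-\frac{11}{2}\right).$$
Nothing else carries charge. Let $G$ have $n$ vertices, $m$ edges and $q$ marked
faces. All other faces are triangles, so Euler's formula gives $m=3n-6-q$. Since
the marked faces are disjoint, the total charge is $2m-6n+2q=-12$.

By Lemma~\ref{lm-deg}, every neighbor of a pentagonal vertex lies on a marked
face. We move charge according to one rule.

\begin{description}
\item[Rule] For each edge $uv$ such that $u$ is pentagonal and $\deg v\ge6$, the
marked face containing $v$ sends $1/3$ to $u$.
\end{description}

We show that no marked face and no free vertex ends with negative charge.

\section{Final charge of faces}

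\begin{lemma}
\label{lm-faces}
Every marked face $f$ ends with non-negative charge.
\end{lemma}

\begin{proof}
For a $d$-vertex $v$ of $f$, let $c(v)$ be $d-11/2$ minus the charge that $f$
sends along the edges at $v$. The final charge of $f$ is the sum of the four
numbers $c(v)$. The $d-2$ neighbors of $v$ outside $f$, taken in their order
around $v$, form a path. By Lemma~\ref{lm-deg}, no two consecutive vertices of
this path are pentagonal. This gives the following bounds.
\begin{itemize}
\item If $d\ge7$, then $v$ has at most $(d-1)/2$ pentagonal neighbors, so
$c(v)\ge d-11/2-(d-1)/6=(5d-32)/6\ge1/2$.
\item If $d=6$, then the path has four vertices, and its ends are not pentagonal
by Lemma~\ref{lm-close}. So $v$ has at most one pentagonal neighbor, and
$c(v)\ge1/2-1/3=1/6$.
\item If $d=5$, then $c(v)=-1/2$.
\end{itemize}
If $f$ has at most one $5$-vertex, its final charge is therefore at least
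$-1/2+3\cdot1/6=0$. Otherwise, by Lemma~\ref{lm-face}, $f$ has exactly two
$5$-vertices, they are opposite, and a $6$-vertex of $f$ has no pentagonal
neighbor. Each of the other two vertices $v$ then has $c(v)\ge1/2$, and the sum
is again non-negative.
\end{proof}

\section{Final charge of vertices}

A free vertex of degree at least six keeps its non-negative initial charge.
Every other free vertex is pentagonal and starts with charge $-1$.

\begin{lemma}
\label{lm-vertices}
Every pentagonal vertex $u$ has at least three neighbors of degree six or more,
and hence ends with non-negative charge.
\end{lemma}

\begin{proof}
Otherwise, three of the five neighbors of $u$ are $5$-vertices, and two of them,
$v$ and $v'$, are consecutive around $u$. Let $u,v',x,y,v''$ be the neighbors of
$v$. The marked face $f$ of $v$ does not contain the free vertex $u$. By
Lemma~\ref{lm-close}, it contains neither the edge $vv'$ nor the edge $vv''$.
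So the neighbors of $v$ on $f$ are $x$ and $y$.

Thus the two faces at the edge $vv'$ are the triangles $uvv'$ and $xvv'$, and
$x$ lies on the marked face of $v$. By symmetry, $x$ also lies on the marked face
of $v'$. Marked faces are disjoint, so $v'$ lies on $f$. But then $v$ has three
neighbors $v',x,y$ on $f$, contrary to Lemma~\ref{lm-sep}.
\end{proof}

By Lemmas~\ref{lm-faces} and~\ref{lm-vertices}, the total charge is
non-negative, whereas it equals $-12$. This contradiction proves
Theorem~\ref{thm-marked}, and with it Theorem~\ref{thm-main}.

\section{Final remarks}

Lemma~\ref{lm-contract} forces certain vertices to have the same color, so the
proof does not carry over to list coloring. Graphs drawn with independent
crossings are $6$-choosable by a theorem of Yang, Wang, Wang and
Lih~\cite{yang}, which was recently strengthened in~\cite{he}. Dvo\v r\'ak,
Lidick\'y and Mohar~\cite{dlm} showed that lists of size five suffice when the
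crossings are at distance at least $15$ from each other. We do not know the
answer to the following natural question.

\begin{problem}
Is every graph that can be drawn in the plane with independent crossings
$5$-choosable?
\end{problem}

\end{document}
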